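\documentclass{article}
\usepackage{amsmath, amssymb, bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill $\square$\par}
\newcommand{\Z}{\ensuremath{\mathbb Z}}

\begin{document}

\title{A Short Proof of the Seed Construction of Complementary Sequence (or Array) Sets and Complete Complementary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Ma, Gong and Xue obtained explicit $q$-ary complementary sequence sets (CSSs) and complete complementary codes (CCCs) of size $N$ and length $N^m$ by extracting functions from para-unitary (PU) matrices built out of Butson-type Hadamard (BH) matrices. A one-paragraph proof of their construction, valid for arbitrary BH matrices, is given here. Each array correlation sum that has to vanish does so after summation over a single variable, because that summation is the inner product of two distinct rows of one BH matrix. The proof uses no generating functions, no matrix products and no induction, and it treats autocorrelation and cross-correlation together. The description of the functions in the seed PU matrices and their enumeration are also recovered.
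\end{abstract}

\section{Introduction}

Complementary pairs of sequences go back to Golay \cite{Golay61}. They were extended to {\em complementary sequence sets} (CSSs) by Tseng and Liu \cite{Tseng72}, and to {\em complete complementary codes} (CCCs) by Suehiro and Hatori \cite{Suehiro88}. Much of the interest in them comes from multicarrier transmission, since a member of a small CSS has low peak-to-mean envelope power ratio \cite{DJ99,Paterson00}.

One line of work generates these sequences by {\em para-unitary} (PU) matrices whose constant factors are {\em Butson-type Hadamard} (BH) matrices \cite{SETA2016,TSP2018,SPL2019}. Wang, Ma, Gong and Xue \cite{WMGX} introduced multivariate {\em seed PU matrices} and determined the functions that they contain. Their main result \cite[Theorem 5]{WMGX} says that a sum of BH phases along a path, plus arbitrary linear terms, gives complementary arrays and sequences. It is reached through Theorems 1--4 and Lemmas 1--7 of that paper. Wang and Gong \cite{WG20} simplified the description of the linear and quadratic terms, and took complementarity from \cite{WMGX}. Even in its shortest form, this route has four steps:
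\begin{itemize}
\item[(a)] encode the correlations as coefficients of Laurent polynomials;
\item[(b)] absorb the linear terms into the BH matrices;
\item[(c)] expand a product of $2m+1$ matrices and identify its entries with the given functions;
\item[(d)] cancel the factors of that product against those of its adjoint.
\end{itemize}

A second line of work computes the correlations directly. Davis and Jedwab \cite[Theorem 3]{DJ99} cancelled terms in pairs, by changing the binary digit next to the first place on the path where two indices differ. Sarkar, Li, Majhi and Liu \cite[Theorem 1]{SLML24} and Prakash and Kumar \cite[Theorem 1]{PK26} carried this out for digits in $\Z_N$. These two proofs concern Fourier-type phases. They translate a digit cyclically, compute the resulting second difference, and evaluate a character sum. Each has three cases: the end digits differ, the end digits agree, or the shift is zero.

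The idea of cancelling at the neighbouring digit is due to Davis and Jedwab, and it is the idea used here. Two changes make it both shorter and general enough for \cite{WMGX}. First, the digit is summed over instead of translated, so that row orthogonality is all that is needed. Second, the index of the set and the index within the set are {\em shifted} like the other variables, so that the three cases become one. The contents are as follows.
\begin{enumerate}
\item We prove \cite[Theorem 5]{WMGX}, together with its extension \cite[Theorem 7]{WMGX}, from the definition of correlation (Theorem \ref{main} in Section 3). Steps (a)--(d) are all replaced by one inner product.
\item We deduce the statements on seed PU matrices and their functions, \cite[Theorems 2--4 and 6]{WMGX} (Theorem \ref{seed} in Section 4). A harmless constant omitted in \cite[Theorem 4]{WMGX} is restored.
\item We recover the enumerations \cite[Corollaries 2 and 3]{WMGX} without module theory (Corollary \ref{count} in Section 5).
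\end{enumerate}

Section 2 contains only definitions, and the proof of the main theorem needs nothing else. Section 6 concludes the paper. Result numbers in \cite{WMGX} refer to the version of January 2020.

\section{Preliminaries}

The following notation is fixed.
\begin{itemize}
\item $p,q\ge 2$ and $m,n\geq 1$ are integers, $N=p^n$, and $\omega=e^{2\pi\sqrt{-1}/q}$. The integer $p$ need not be prime.
\item $A=\{0,1,\dots,p-1\}^n\subset\Z^n$. It is identified with $\{0,1,\dots,N-1\}$ by base-$p$ expansion, and it indexes the rows and columns of all matrices. Sums and differences of its elements are taken in $\Z^n$.
\item A point of $A^m$ is written $\bm y=(y_0,\dots,y_{m-1})$, and its digits are $x_0,\dots,x_{nm-1}$.
\end{itemize}
The case $n=1$, $p=N$ is the setting of \cite[Theorems 2--5]{WMGX}, and the case $p=2$ is that of \cite[Theorems 6 and 7]{WMGX}. The reader may take $n=1$ throughout, since the proofs are the same.

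\subsection{Complementary Arrays and Sequences}

An {\em array} is a function $f:A^m\to\Z_q$. For a permutation $\pi$ of $\{0,\dots,nm-1\}$, put $\pi\cdot f=f(x_{\pi(0)},\dots,x_{\pi(nm-1)})$. The {\em sequence evaluated by} $f$ has length $N^m$ and has the entry $f(\bm y)$ at position $\sum_r x_rp^r$.

The {\em aperiodic correlation} of two arrays at a shift $\bm\tau=(\tau_0,\dots,\tau_{m-1})\in(\Z^n)^m$ is
$$
C_{f,g}(\bm\tau)=\sum_{\bm y,\ \bm y+\bm\tau\in A^m}\omega^{f(\bm y+\bm\tau)-g(\bm y)}.
$$
For sequences the same formula is used, with positions in $\{0,\dots,N^m-1\}$ and a shift in $\Z$.

\begin{definition}
Arrays $f_j$ $(j\in A)$ form a {\em complementary array set} (CAS) if $\sum_jC_{f_j,f_j}(\bm\tau)=0$ for all $\bm\tau\ne\bm 0$. Arrays $f_{i,j}$ $(i,j\in A)$ form {\em complete complementary arrays} (CCA) if
\begin{equation}\label{CCA}
\sum_{j\in A}C_{f_{i,j},f_{i',j}}(\bm\tau)=0\qquad\text{whenever } i\neq i' \text{ or } \bm\tau\neq\bm 0.
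\end{equation}
For sequences, the same two conditions define a {\em CSS} and a {\em CCC} of size $N$.
\end{definition}

For $i=i'$ and $\bm\tau=\bm 0$, the sum in (\ref{CCA}) is always $N^{m+1}$.

\subsection{Butson-Type Hadamard Matrices}

A BH matrix is a matrix $\bm H$ of order $N$ whose entries are $q$th roots of unity and which satisfies $\bm H\bm H^\dagger=N\bm I_N$. The set of these matrices is denoted by $H(q,N)$ and is assumed to be nonempty.

\begin{definition}
A function $h:A\times A\to\Z_q$ is a {\em Hadamard phase} if $(\omega^{h(a,b)})_{a,b}\in H(q,N)$, that is, if
\begin{equation}\label{orth}
\sum_{b\in A}\omega^{h(a',b)-h(a,b)}=0\qquad\text{for all } a'\neq a.
\end{equation}
\end{definition}

Since $\bm H\bm H^\dagger=N\bm I_N$ implies $\bm H^\dagger\bm H=N\bm I_N$, the transpose $h(b,a)$ of a Hadamard phase is a Hadamard phase.

\section{The Construction and Its Proof}

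\subsection{Parameterized Construction}

\begin{theorem}\label{main}
Let $h_0,\dots,h_m$ be Hadamard phases, and let $l_0,\dots,l_{m-1}:A\to\Z_q$ be arbitrary functions. Put
\begin{equation}\label{form}
f(\bm y)=\sum_{k=1}^{m-1}h_k(y_{k-1},y_k)+\sum_{k=0}^{m-1}l_k(y_k),
\end{equation}
and for $i,j\in A$ put
$$
f_i(\bm y)=f(\bm y)+h_0(i,y_0),\qquad f_{i,j}(\bm y)=f(\bm y)+h_0(i,y_0)+h_m(y_{m-1},j).
$$
\begin{itemize}
\item[(1)] The arrays $f_{i,j}$ form a CCA of size $N$.
\item[(2)] For every $\pi$, the sequences evaluated by $\pi\cdot f_{i,j}$ form a CCC of size $N$.
\item[(3)] The arrays $f_i$ form a CAS of size $N$.
\item[(4)] For every $\pi$, the sequences evaluated by $\pi\cdot f_i$ form a CSS of size $N$ and length $N^m$.
\end{itemize}
\end{theorem}

In \cite{WMGX} the $h_k$ are taken from a set $S_Q(q,N)$ of phases of BH matrices with permuted rows and columns, and the linear terms are combinations of Kronecker deltas of single variables. These satisfy the hypotheses above, so Theorem \ref{main} contains \cite[Theorems 5 and 7]{WMGX}.

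\subsection{The Proof of the Construction}

\begin{proof}
(1) Fix $i,i',\bm\tau$ as in (\ref{CCA}). Extend the variables and the shift at both ends by
$$
y_{-1}=i',\quad \tau_{-1}=i-i',\qquad y_m=j,\quad \tau_m=0,
$$
and write $y'_r=y_r+\tau_r$. The sum in (\ref{CCA}) is then $\sum_{y_0,\dots,y_m}\omega^{E}$, where the $y_r$ range independently subject to $y_r,y_r'\in A$, and
$$
E=\sum_{r=0}^{m}\bigl(h_r(y'_{r-1},y'_r)-h_r(y_{r-1},y_r)\bigr)+\sum_{r=0}^{m-1}\bigl(l_r(y'_r)-l_r(y_r)\bigr).
$$
Let $\tau_{k-1}$ be the last nonzero entry of $(\tau_{-1},\dots,\tau_m)$, so that $0\le k\le m$. Since $y_r'=y_r$ for $r\geq k$, the terms in $h_r$ with $r>k$ and in $l_r$ with $r\ge k$ cancel. Hence $y_k$ survives only in $h_k$, and it ranges over all of $A$. Summing over $y_k$ first gives the factor
$$
\sum_{y_k\in A}\omega^{h_k(y'_{k-1},\,y_k)-h_k(y_{k-1},\,y_k)},
$$
which is zero by (\ref{orth}), because $y'_{k-1}\ne y_{k-1}$.

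\smallskip
(3) Reversing the order of the variables and transposing each $h_k$ preserves the form of $f_{i,j}$ and exchanges the roles of $i$ and $j$. By (1), every column of $(f_{i,j})$ is therefore a CAS. The arrays $f_i$ are the column $j=0$ obtained when $l_{m-1}(a)$ is replaced by $l_{m-1}(a)-h_m(a,0)$.

\smallskip
(2) and (4). For any array $g$, the sequence evaluated by $\pi\cdot g$ has the entry $g(\bm y)$ at position $\lambda(\bm y)=\sum_r x_rp^{\pi(r)}$. The map $\lambda$ is additive on $\Z^{nm}$. So the correlation of two such sequences at a shift $t$ is the sum of the array correlations at the shifts $\bm\tau$ with $\lambda(\bm\tau)=t$. As $t\neq0$ forces $\bm\tau\ne\bm 0$, (2) follows from (1), and (4) follows from (3).
\end{proof}

\begin{remark}
The three cases of the earlier direct proofs correspond to $k=m$, $0<k<m$ and $k=0$. For a given shift, the argument uses the orthogonality of $h_k$ alone, and the other $m$ phases could be arbitrary functions. The convention of writing the two matrix indices as $y_{-1}$ and $y_m$ is from \cite{WMGX}. The passage from arrays to sequences is the usual projection; see \cite{FJP08}.
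\end{remark}

\section{Seed PU Matrices and Their Functions}

The proof of the main theorem is complete. This section shows that the arrays in it are those of the seed PU matrices.

\subsection{Linear and Quadratic Terms}

A {\em linear term} is a function $\sum_k l_k(y_k)$. Call two Hadamard phases {\em congruent} if they differ by a function $r(a)+s(b)$. Adding such a function preserves (\ref{orth}). Let $S_Q(q,N)$ be any set containing exactly one phase from each congruence class.

The set with this name in \cite{WMGX} is one such choice, as the following reformulation from \cite{WG20} shows. The quadratic terms of \cite{WMGX} are the functions $h(\chi_L^{-1}(a),\chi_R^{-1}(b))$, where $\chi_L,\chi_R$ permute $A$ and $h$ is the phase of a representative of an equivalence class of BH matrices. Equivalence means permuting rows and columns and multiplying them by $q$th roots of unity. So every Hadamard phase is congruent to a quadratic term, and \cite{WMGX} keeps one quadratic term from each congruence class.

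\subsection{Extracting the Functions}

Let $\bm z=(\bm z_0,\dots,\bm z_{m-1})$, where each $\bm z_k$ is a block of $n$ indeterminates. The {\em generating function} of an array $g$ is $\sum_{\bm y}\omega^{g(\bm y)}\bm z^{\bm y}$, in multi-index notation. Put $\bm D(\bm z_k)=\mathrm{diag}(\bm z_k^{a})_{a\in A}$. This is the delay matrix of \cite{WMGX} when $n=1$, and the generalized delay matrix when $p=2$. A {\em seed PU matrix} is a product
$$
\bm M(\bm z)=\bm H^{\{0\}}\bm D(\bm z_0)\bm H^{\{1\}}\cdots\bm D(\bm z_{m-1})\bm H^{\{m\}},\qquad \bm H^{\{k\}}\in H(q,N).
$$

\begin{theorem}\label{seed}
\begin{itemize}
\item[(1)] Each entry $M_{i,j}(\bm z)$ is the generating function of an array $g_{i,j}$, and $\bm M(\bm z)\bm M^\dagger(\bm z^{-1})=N^{m+1}\bm I_N$.
\item[(2)] The matrices $(g_{i,j})$ that arise are exactly those given by
\begin{equation}\label{entries}
g_{i,j}(\bm y)=f(\bm y)+h_0(i,y_0)+h_m(y_{m-1},j)+r(i)+s(j),
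\end{equation}
where $f$ has the form (\ref{form}), $h_0,\dots,h_m\in S_Q(q,N)$, and $r,s:A\to\Z_q$.
\item[(3)] The arrays that occur as entries are exactly the functions (\ref{form}) with all $h_k\in S_Q(q,N)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\widetilde h_k$ be the phase of $\bm H^{\{k\}}$. By the definition of matrix multiplication, $M_{i,j}(\bm z)$ is the generating function of
$$
g_{i,j}(\bm y)=\sum_{k=0}^m\widetilde h_k(y_{k-1},y_k),\qquad y_{-1}=i,\quad y_m=j.
$$
The coefficient of $\bm z^{\bm\tau}$ in the $(i,i')$ entry of $\bm M(\bm z)\bm M^\dagger(\bm z^{-1})$ is $\sum_jC_{g_{i,j},g_{i',j}}(\bm\tau)$. So (1) follows from Theorem \ref{main}(1) with all $l_k=0$.

Hadamard phases are exactly the functions $\widetilde h_k(a,b)=h_k(a,b)+r_k(a)+s_k(b)$ with $h_k\in S_Q(q,N)$ and $r_k,s_k$ arbitrary. Substitution gives (\ref{entries}) with $l_k=s_k+r_{k+1}$, $r=r_0$ and $s=s_m$. These functions can be prescribed freely, which proves (2). For fixed $i,j$, the last four summands of (\ref{entries}) form a linear term. The linear term of $f$ is arbitrary, so (3) follows.
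\end{proof}

\begin{remark}
The constants $r(i)+s(j)$ are not displayed in \cite[Theorem 4]{WMGX}. They do not affect complementarity, but they are needed once $S_Q(q,N)$ is fixed. For example, take $N=q=2$ and $S_Q(2,2)=\{ab\}$. Without the constants, $g_{i,j}(\bm 0)$ would not depend on $i$. It does depend on $i$ when the first column of $\bm H^{\{0\}}$ is $(1,-1)^T$.
\end{remark}

\section{Enumeration and Examples}

For $h:A\times A\to\Z_q$, put
$$
h^\circ(a,b)=h(a,b)-h(a,0)-h(0,b)+h(0,0).
$$
This is the standard dephasing of a Hadamard matrix \cite{TZ06}. The map $h\mapsto h^\circ$ is additive, and its kernel consists of the $q^{2N-1}$ functions $r(a)+s(b)$. Hence each congruence class contains exactly one {\em dephased} phase, meaning one with $h=h^\circ$, and
$$
Q:=|S_Q(q,N)|=|H(q,N)|/q^{2N-1}.
$$

\begin{corollary}\label{count}
There are exactly $Q^{m-1}q^{m(N-1)+1}$ functions of the form (\ref{form}). If $n=1$ and $m\ge2$, the functions $\pi\cdot f$ evaluate to exactly
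$$
\tfrac12\,m!\,Q^{m-1}q^{m(N-1)+1}
$$
distinct sequences.
\end{corollary}

\begin{proof}
By changing the linear term, we may take every $h_k$ dephased. A linear term is determined by its values at the $m(N-1)+1$ points with at most one nonzero $y_k$, and these values are arbitrary. So there are $q^{m(N-1)+1}$ linear terms.

For $u<v$, set all variables of $f$ other than $y_u,y_v$ to zero, and apply $\circ$. The result is $h_v$ if $v=u+1$, and zero otherwise. Thus $f$ determines every $h_k$, and hence its linear term. This gives the first count.

By (\ref{orth}), no $h_k$ is zero. The same test therefore recovers from $\pi\cdot f$ the path $\pi(0),\dots,\pi(m-1)$ up to reversal. Each orientation determines $\pi$ and then $f$. Both orientations occur, because the transpose of a dephased Hadamard phase is again one. So $(\pi,f)\mapsto\pi\cdot f$ is two-to-one.
\end{proof}

\begin{example}
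For $N=2$ and $q$ even, the only dephased Hadamard phase is $\frac q2ab$, and we obtain the $\frac12m!\,q^{m+1}$ standard Golay sequences \cite{DJ99,Paterson00}. For $N=q=3$, the dephased Hadamard phases are $ab$ and $2ab$, and we obtain the $m!\,2^{m-2}3^{2m+1}$ ternary sequences of \cite{WMGX}.
\end{example}

\begin{example}
Real Hadamard matrices of order $12$ give binary CCCs of size $12$ and length $12^m$. These matrices are not equivalent to Fourier matrices, so the character-sum computations of \cite{SLML24,PK26} do not cover them. The proof in Section 3 applies without change.
\end{example}

\section{Concluding Remarks}

The seed construction of \cite{WMGX} follows from one observation: the variable after the last shifted one appears in a single Hadamard phase, and summing over it gives zero. Polynomial matrices are needed only to state Theorem \ref{seed}, and the set $S_Q(q,N)$ only to list the functions without repetition. The recursive constructions in Sections 7 and 8 of \cite{WMGX} are separate results and have not been treated here.

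\end{document}
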